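\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bfi}{\mathbf i}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the Riccati equation for resolvents and of the Hadamard-type formula for multiple eigenvalues, obtained by Y.~Latushkin and S.~Sukhtaiev for families of self-adjoint extensions with varying Lagrangian planes, traces and potentials. The difference of two operators of the family is represented by a small bounded form on a fixed space. Evaluating this form on resolvents gives the first result, and evaluating it on spectral projections gives the second. The eigenvalue argument uses no asymptotic expansions and no transformation operators. It also works under a weaker hypothesis, which allows the resolvent to be nondifferentiable.
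\end{abstract}

\title[First-order perturbation of self-adjoint extensions]{A short proof of the first-order perturbation formulas for self-adjoint extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hadamard-type formula, Riccati equation, Lagrangian planes, self-adjoint extensions}
\maketitle

\section{Introduction}

\subsection{Overview}
The subject of this note is the family $H_t=\cA_t+V_t$, where $V_t$ is bounded and self-adjoint, and $\cA_t$ is the self-adjoint extension of a fixed symmetric operator determined by the boundary condition $T_tu\in\ran Q_t$. Here $T_t$ is an abstract trace map and $Q_t$ projects onto a Lagrangian plane. Y.~Latushkin and S.~Sukhtaiev computed the derivative of the resolvent of $H_t$ \cite[Theorem 3.18]{LS}. From it they deduced that an isolated eigenvalue $\lambda$ of $H_{t_0}$ of multiplicity $m$ splits into curves with slopes
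\[
\dot\lambda_j(t_0)=\langle\dot V_{t_0}u_j,u_j\rangle+\omega(\dot Q_{t_0}T_{t_0}u_j,T_{t_0}u_j)+\omega(T_{t_0}u_j,\dot T_{t_0}u_j),\qquad 1\le j\le m,
\]
for a suitable orthonormal basis $\{u_j\}$ of the eigenspace \cite[Theorem 3.25]{LS}. We reprove both theorems in their original generality. In particular, the deficiency indices may be infinite, the traces need not be surjective, and differentiability is assumed at one point only.

The long part of \cite{LS} is the passage from resolvents to eigenvalues. It follows a scheme of Y.~Latushkin and A.~Sukhtayev \cite{LSa}, which is used again for second-order expansions in \cite{LS2}. One expands the spectral projections by means of the reduced resolvent, constructs and expands unitary maps between their ranges, and expands four blocks of the conjugated resolvent. A contour integration then reduces the problem to Kato's theorem on multiple eigenvalues of matrices. More recently, M.~Curran and S.~Sukhtaiev \cite{CS} gave a second derivation, by Lyapunov--Schmidt reduction, for a class of non-self-adjoint block operators. Their slope formula concerns simple eigenvalues and finite deficiency indices.

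\subsection{Description of the argument}
Green's identity represents $H_t-H_{t_0}$ by a bounded form $\fw_t$ of size $O(t-t_0)$ on a space that does not depend on $t$. For the spectral projections $P_t$ corresponding to the eigenvalues near $\lambda$, this gives the exact identity
\[
\big\langle (H_t-\lambda)P_t\,(I+P_{t_0}-P_t)f,\,g\big\rangle=\fw_t(P_{t_0}f,P_tg).
\]
The factor $I+P_{t_0}-P_t$ tends to $I$. Hence $(H_t-\lambda)P_t/(t-t_0)$ converges in norm, and its eigenvalues converge by the min-max principle. This replaces the entire scheme described above.

Several ingredients are known. Lemma \ref{lem:key} is a weak form of the resolvent difference formula \cite[Theorem 3.11]{LS}, and Theorem \ref{thm:res} is a streamlined version of the argument built on that formula in \cite{LS}. Pairing perturbed and unperturbed eigenfunctions in Green's identity is a classical device in Sturm--Liouville theory, see \cite{DH,KZ}. An abstract comparison of eigenspaces for varying domains is developed by V.~Kozlov \cite{Ko}. The rescaled operator $(H_t-\lambda)P_t/(t-t_0)$ comes from Kato's reduction process \cite[Sections II.2.3, II.5.4]{K}, where its limit is found by expanding the resolvent. Our contribution is to obtain this limit directly from the identity above. As a by-product, one hypothesis of the eigenvalue theorem can be weakened.

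\smallskip
{\bf Organization of the paper.} Section \ref{sec:form} contains the hypotheses and the form $\fw_t$. Both theorems are proved in Section \ref{sec:main}, using no result of \cite{LS}. Section \ref{sec:compl}, on which these proofs do not depend, treats the weaker hypothesis and the Maslov crossing form.

\smallskip
{\bf Notation.} Scalar products are linear in the first argument, and $\cB(\mathcal X,\mathcal Y)$ is the space of bounded operators. We fix $t_0\in[0,1]$, put $h=t-t_0$, and \emph{omit the subscript $t_0$}. Thus $H=H_{t_0}$, $T=T_{t_0}$, and so on. A dot denotes the derivative at $t_0$ in operator norm, and limits are taken as $t\to t_0$.

\section{A symplectic difference form}\label{sec:form}

Let $\cH$ and $\fH$ be complex Hilbert spaces. On $\fH\times\fH$ put $J(f_1,f_2)=(f_2,-f_1)$ and $\omega(f,g)=\langle Jf,g\rangle$. A subspace $\mathcal F$ is Lagrangian if $\mathcal F=(J\mathcal F)^\perp$. The following is the setting of \cite[Hypothesis 3.4]{LS}, and it is assumed throughout.

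\begin{hypothesis}\label{hyp}
The operator $A$ is closed, densely defined and symmetric in $\cH$. The Banach space $\cD\supset\dom A$ is continuously and densely embedded in $\dom A^*$ with the graph norm. For each $t\in[0,1]$:
\begin{enumerate}
\item[(i)] $T_t\in\cB(\cD,\fH\times\fH)$ has dense range and satisfies Green's identity
\begin{equation}\label{green}
\langle A^*u,v\rangle-\langle u,A^*v\rangle=\omega(T_tu,T_tv),\qquad u,v\in\cD;
\end{equation}
\item[(ii)] $Q_t$ is the orthogonal projection onto a Lagrangian subspace of $\fH\times\fH$;
\item[(iii)] $\cA_t$ is a self-adjoint extension of $A$ with $\dom\cA_t\subset\cD$ and $\overline{T_t(\dom\cA_t)}=\ran Q_t$;
\item[(iv)] $V_t=V_t^*\in\cB(\cH)$.
\end{enumerate}
\end{hypothesis}

We write $H_t=\cA_t+V_t$, $R_t(\zeta)=(H_t-\zeta)^{-1}$ and $S_t=(\cA_t-\bfi)^{-1}$. By the closed graph theorem, $S_t\in\cB(\cH,\cD)$. Hypotheses 3.13 and 3.16 of \cite{LS} are, respectively,
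\begin{align}
\|S_t\|_{\cB(\cH,\cD)}&=O(1),\tag{B}\label{B}\\
\|S_t-S\|_{\cB(\cH,\cD)}&=o(1).\tag{C}\label{C}
\end{align}
Clearly \eqref{C} implies \eqref{B}. We refer to the maps $t\mapsto T_t,Q_t,V_t$ as the \emph{data}.

Condition (ii) says that $JQ_t=(I-Q_t)J$, so $Q_tJQ_t=0$. Put $B_t=Q_tJT_t$ and define a bounded sesquilinear form on $\cD$ by
\[
\fw_t(u,v)=\langle(V_t-V)u,v\rangle-\langle(B_t-B)u,T_tv\rangle .
\]

\begin{lemma}\label{lem:key}
For $u\in\dom H$, $v\in\dom H_t$ and $\zeta\in\mathbb C$ one has
\begin{equation}\label{key}
\langle u,(H_t-\bar\zeta)v\rangle-\langle(H-\zeta)u,v\rangle=\fw_t(u,v).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{green}, the left-hand side equals $\langle(V_t-V)u,v\rangle-\langle JT_tu,T_tv\rangle$. Since $T_tv=Q_tT_tv$, we have $\langle JT_tu,T_tv\rangle=\langle B_tu,T_tv\rangle$. Finally, $Bu=QJQTu=0$.
\end{proof}

The definition of $\fw_t$ shows that $\|\fw_t\|\to0$ if the data are continuous at $t_0$, and that $\|\fw_t\|=O(|h|)$ if they are Lipschitz at $t_0$. If they are differentiable at $t_0$, then, in the norm of forms on $\cD$,
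\begin{equation}\label{q}
h^{-1}\fw_t\to\fq,\qquad \fq(u,v):=\langle\dot Vu,v\rangle-\langle\dot Bu,Tv\rangle,\qquad \dot B=\dot QJT+QJ\dot T.
\end{equation}
For $v\in\dom H$ we have $QTv=Tv$, and therefore
\begin{align}
\fq(u,v)&=\langle\dot Vu,v\rangle-\langle(\dot QJT+J\dot T)u,Tv\rangle\label{q1}\\
&=\langle\dot Vu,v\rangle+\omega(\dot QTu,Tv)+\omega(Tu,\dot Tv).\label{q2}
\end{align}
The second line follows by differentiating $JQ_t=(I-Q_t)J$ and $\omega(T_tu,T_tv)=\mathrm{const}$, see \eqref{green}.

Given a bounded form $\fw$ on $\cD$ and $F,G\in\cB(\cH,\cD)$, we define $\fw[F,G]\in\cB(\cH)$ by
\begin{equation}\label{br}
\langle\fw[F,G]f,g\rangle=\fw(Ff,Gg),\qquad\text{so that}\qquad\|\fw[F,G]\|\le\|\fw\|\,\|F\|\,\|G\|.
\end{equation}

\section{Derivatives of resolvents and of eigenvalues}\label{sec:main}

\subsection{The Riccati equation}
We begin with \cite[Theorem 3.18]{LS}, stated for an arbitrary compact set in place of a small disc.

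\begin{theorem}\label{thm:res}
Let $Z\subset\mathbb C\setminus\Spec H$ be compact. The following assertions hold in $\cB(\cH)$, uniformly for $\zeta\in Z$.
\begin{enumerate}
\item If \eqref{B} holds and the data are continuous at $t_0$, then $Z\cap\Spec H_t=\emptyset$ for $t$ near $t_0$, and $R_t(\zeta)\to R(\zeta)$.
\item If \eqref{B} holds and the data are Lipschitz at $t_0$, then $R_t(\zeta)-R(\zeta)=O(|h|)$.
\item If \eqref{C} holds and the data are differentiable at $t_0$, then $R_t(\zeta)=R(\zeta)+h\dot R(\zeta)+o(h)$, where
\[
\dot R(\zeta)=-R(\zeta)\dot VR(\zeta)+\big(TR(\bar\zeta)\big)^*\dot QJTR(\zeta)+\big(TR(\bar\zeta)\big)^*J\dot TR(\zeta).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $Z$ is invariant under complex conjugation. Below, $C$ denotes constants independent of $\zeta\in Z$ and of $t$ near $t_0$. For $v\in\dom H_t$ we have
\begin{equation}\label{lift}
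v=S_t\big((H_t-\zeta)v+(\zeta-\bfi-V_t)v\big),
\end{equation}
so \eqref{B} gives $\|v\|_\cD\le C(\|(H_t-\zeta)v\|+\|v\|)$. At $t=t_0$ this yields $\|R(\zeta)\|_{\cB(\cH,\cD)}\le C$. Now apply \eqref{key} with $\bar\zeta$ in place of $\zeta$ and $u=R(\bar\zeta)v$:
\[
\|v\|^2=\langle u,(H_t-\zeta)v\rangle-\fw_t(u,v)\le C\|v\|\big(\|(H_t-\zeta)v\|+\|\fw_t\|\,\|v\|_\cD\big).
\]
Since $\|\fw_t\|\to0$, the two estimates for $v$ combine to give $\|v\|_\cD\le C\|(H_t-\zeta)v\|$. As $H_t$ is self-adjoint, it follows that
\begin{equation}\label{bound}
\zeta\notin\Spec H_t\quad\text{and}\quad\|R_t(\zeta)\|_{\cB(\cH,\cD)}\le C.
\end{equation}
Taking $u=R(\zeta)f$ and $v=R_t(\bar\zeta)g$ in \eqref{key}, we obtain
\begin{equation}\label{diff}
R_t(\zeta)-R(\zeta)=-\fw_t[R(\zeta),R_t(\bar\zeta)].
\end{equation}
Together with \eqref{br} and \eqref{bound}, this proves (1) and (2).

By \eqref{lift}, $R_t(\zeta)=S_t\big(I+(\zeta-\bfi-V_t)R_t(\zeta)\big)$. So \eqref{C} and part (1) imply that
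\begin{equation}\label{conv}
R_t(\zeta)\to R(\zeta)\quad\text{in }\cB(\cH,\cD),\text{ uniformly on }Z.
\end{equation}
Dividing \eqref{diff} by $h$ and using \eqref{q}, we get the uniform limit $-\fq[R(\zeta),R(\bar\zeta)]$. By \eqref{q1}, this is the operator in (3).
\end{proof}

\subsection{The Hadamard-type formula}
Let $\lambda$ be an isolated eigenvalue of $H$ of finite multiplicity $m$, and let $P$ be the orthogonal projection onto $\ker(H-\lambda)$. Fix a circle $\gamma$ centered at $\lambda$ with no other point of $\Spec H$ on or inside it. The next result is \cite[Theorem 3.25]{LS}.

\begin{theorem}\label{thm:had}
Assume \eqref{C}, and let the data be differentiable at $t_0$. Then
\[
K:=P\dot VP-(TP)^*\dot QJTP-(TP)^*J\dot TP
\]
is self-adjoint. Let $\mu_1\ge\dots\ge\mu_m$ be its eigenvalues on $\ker(H-\lambda)$, and let $u_1,\dots,u_m$ be corresponding orthonormal eigenvectors. For $t$ near $t_0$, the spectrum of $H_t$ inside $\gamma$ consists of $m$ eigenvalues, counted with multiplicity. They can be labeled so that
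\begin{equation}\label{had}
\lambda_j(t)=\lambda+\mu_jh+o(h),\qquad
\mu_j=\langle\dot Vu_j,u_j\rangle+\omega(\dot QTu_j,Tu_j)+\omega(Tu_j,\dot Tu_j).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{q1}, $K=\fq[P,P]$. Thus the formula for $\mu_j=\fq(u_j,u_j)$ will follow from \eqref{q2}.

Let $P_t=-\frac1{2\pi\bfi}\int_\gamma R_t(\zeta)\,d\zeta$ be the spectral projection of $H_t$ for the interior of $\gamma$. By \eqref{conv}, $P_t\to P$ in $\cB(\cH,\cD)$. In particular, $\|P_t-P\|_{\cB(\cH)}<1$ for $t$ near $t_0$, so $P_t$ has rank $m$. For $t\ne t_0$, consider the bounded self-adjoint operator
\[
K_t:=h^{-1}(H_t-\lambda)P_t .
\]
Taking $\zeta=\lambda$, $u=Pf$ and $v=P_tg$ in \eqref{key} gives $K_tP=h^{-1}\fw_t[P,P_t]$. Since $K_t(I-P_t)=0$, we conclude that
\begin{equation}\label{main}
K_t\,(I+P-P_t)=h^{-1}\fw_t[P,P_t]\longrightarrow\fq[P,P]=K .
\end{equation}
As $I+P-P_t\to I$, it follows that $K_t\to K$ in norm. In particular, $K=K^*$.

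Label the eigenvalues of $H_t$ inside $\gamma$ so that $(\lambda_j(t)-\lambda)/h$ is nonincreasing in $j$, and fix $c>\|K\|$. For $t$ near $t_0$, the operators $K_t+cP_t$ and $K+cP$ are nonnegative and have rank $m$. Their positive eigenvalues are $c+(\lambda_j(t)-\lambda)/h$ and $c+\mu_j$, respectively. By the min-max principle,
\[
\Big|\frac{\lambda_j(t)-\lambda}{h}-\mu_j\Big|\le\|K_t-K\|+c\,\|P_t-P\|\longrightarrow0.\qedhere
\]
\end{proof}

\begin{remark}
The versions of both formulas in \cite[Theorem 3.26]{LS} follow by a substitution. Let $\ran Q_t=\ker[X_t,Y_t]$, where $X_t,Y_t\in\cB(\fH)$ are differentiable at $t_0$, $X_tY_t^*=Y_tX_t^*$, and $X_tX_t^*+Y_tY_t^*$ is invertible. Put $F_t=[-Y_t^*,X_t^*]^\top$. Then $Q_t=F_t(F_t^*F_t)^{-1}F_t^*$ is differentiable at $t_0$. From $Q_tF_t=F_t$ and $F^*JQ=0$ we get $F^*J\dot QF=F^*J\dot F=X\dot Y^*-Y\dot X^*$. So if $Tu=F\phi$ and $Tv=F\psi$, the middle term of \eqref{q2} equals $\langle(X\dot Y^*-Y\dot X^*)\phi,\psi\rangle$.\hfill$\Diamond$
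\end{remark}

\section{Complements}\label{sec:compl}

\subsection{A weaker hypothesis}
The proof of Theorem \ref{thm:had} did not use the derivative of the resolvent. This allows the following improvement.

\begin{proposition}\label{prop:weak}
Theorem \ref{thm:had} remains true with \eqref{B} in place of \eqref{C}.
\end{proposition}

\begin{proof}
Put $E_t=P_t-P$. By \eqref{bound}, $E_t$ is bounded in $\cB(\cH,\cD)$. Integrating $R_t(\zeta)$ and $\zeta R_t(\zeta)$ over $\gamma$ and using Theorem \ref{thm:res}(1), we see that $E_t\to0$ and $H_tP_t\to HP$ in $\cB(\cH)$. Hence $A^*E_t=(H_t-V_t)P_t-(H-V)P\to0$.

Only the limit in \eqref{main} needs a new justification. By \eqref{q}, it suffices to show that
\[
\fq[P,E_t]=E_t\dot VP-(TE_t)^*\dot BP\to0.
\]
For $w\in\cD$, Green's identity gives $(TE_t)^*JTw=E_tA^*w-(A^*E_t)^*w\to0$. The vectors $JTw$ are dense and the operators $(TE_t)^*$ are uniformly bounded, so $(TE_t)^*\to0$ strongly. Since $\dot BP$ has finite rank, $(TE_t)^*\dot BP\to0$ in norm.
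\end{proof}

\begin{example}
Under \eqref{B} alone the resolvent need not be differentiable. Let $\cH=\bigoplus_{n\ge1}L^2(0,\infty)$, let $A$ be the direct sum of the minimal operators $-d^2/dx^2$, and let $\fH=\ell^2$. Put
\[
\cD=\{u\in\dom A^*:(nu_n(0))_n\in\ell^2\},\qquad T_tu=\big((u_n(0))_n,\,(u_n'(0)+nu_n(0))_n\big),
\]
where the norm of $\cD$ is the graph norm plus $\|(nu_n(0))_n\|_{\ell^2}$. Take $t_0=0$ and $\ran Q_t=\{(-tg,g):g\in\ell^2\}$. The corresponding extension $\cA_t$ is the direct sum of the operators with boundary conditions
\[
u_n(0)=-\theta_nu_n'(0),\qquad\theta_n=t/(1+nt).
\]
Since $n\theta_n\le1$, condition \eqref{B} holds. Let $V_t=V$ be a bounded potential well in the first summand, deep enough to produce a negative eigenvalue of $H$. Proposition \ref{prop:weak} applies to this eigenvalue.

For $n\ge2$, however, the $n$-th block of $t^{-1}(R_t(\bfi)-R(\bfi))$ has integral kernel
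\[
-\frac{e^{-\kappa(x+y)}}{(1+nt)(1-\kappa\theta_n)},\qquad\kappa=e^{-\bfi\pi/4}.
\]
This block tends to $0$ as $n\to\infty$ for fixed $t>0$. For fixed $n$, it tends to a nonzero operator independent of $n$ as $t\to0$. Hence the difference quotient has no limit in norm.\hfill$\Diamond$
\end{example}

\subsection{Ordinary boundary triplets and the crossing form}
Now let $\cD=\dom A^*$ with the graph norm, let $T$ be surjective, and let the data be differentiable at $t_0$. Then \eqref{B} holds because $\|S_tf\|_\cD=\|f\|$. Condition \eqref{C} follows from Theorem \ref{thm:res}(1) with zero potential, because $A^*(S_t-S)=\bfi(S_t-S)$.

Let $\lambda$ be as in Theorem \ref{thm:had} and let $u\in\ker(H-\lambda)$. Consider paths
\[
k_t\in T_t\ker(A^*+V_t-\lambda),\qquad g_t\in\ran Q_t,
\]
that are differentiable at $t_0$ and equal to $Tu$ there. The Maslov crossing form of \cite[Section 4.5]{LS}, evaluated at $(Tu,Tu)$, is by definition $\omega(Tu,\dot k)-\omega(Tu,\dot g)$ for a particular choice of such paths; cf.\ also \cite[Section 2]{BCLS}. Taking $u=u_j$ in the next proposition recovers the equality between this form and the slope $\mu_j$, established in \cite{LS}.

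\begin{proposition}
If $\ker(H-\lambda)\cap\dom A=\{0\}$, then $\omega(Tu,\dot k)-\omega(Tu,\dot g)=\fq(u,u)$.
\end{proposition}

\begin{proof}
By \eqref{green}, $\ker T\subset\dom A^{**}=\dom A$. The Fredholm operator $H-\lambda$ is therefore injective on the closed subspace $\ker T$ of $\cD$, and so it is bounded below there. Since $T$ has a bounded right inverse, we obtain
\[
\|w\|_\cD\le C\big(\|(A^*+V-\lambda)w\|+\|Tw\|\big),\qquad w\in\cD.
\]
Write $k_t=T_tw_t$ with $w_t\in\ker(A^*+V_t-\lambda)$. The estimate for $w=w_t-u$ gives $\|w_t-u\|_\cD=o(1)(1+\|w_t\|_\cD)$, so $w_t\to u$.

Green's identity reads $\omega(T_tu,k_t)=\langle(V_t-V)u,w_t\rangle$. Dividing by $h$ and passing to the limit, we get
\[
\omega(Tu,\dot k)=\langle\dot Vu,u\rangle-\langle J\dot Tu,Tu\rangle.
\]
Also, $\dot g=\dot QTu+Q\dot g$ and $QJTu=0$, so $\omega(Tu,\dot g)=\langle\dot QJTu,Tu\rangle$. Subtracting and comparing with \eqref{q1} completes the proof.
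\end{proof}

\end{document}
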